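\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bn}{\bar{\mathfrak{n}}}
\newcommand{\bp}{\bar{\mathfrak{p}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rsl}{\mathrm{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
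\DeclareMathOperator{\ad}{ad}

\title[Admissible $(\mathfrak g,\mathrm{sl}(2))$-modules without truncation]{Admissible $\big(\mathfrak{g},\mathrm{sl}(2)\big)$-Modules without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fk$ be an $\rsl(2)$-subalgebra of a complex semisimple Lie algebra $\fg$. Penkov, Serganova and Zuckerman showed that the first derived Zuckerman functor identifies a truncation of a thick parabolic category $\mathcal O$ with the category of admissible $(\fg,\fk)$-modules whose $\fk$-types are sufficiently large. We remove the truncation. The functor is an equivalence between the entire categories modulo modules of Gelfand--Kirillov dimension at most $3$, and the number $3$ cannot be lowered. If $\fg$ has no simple ideal of type $A_1$, $A_2$, $A_3$, $C_2$, $C_3$ or $G_2$, this classifies all simple admissible $(\fg,\fk)$-modules. It also gives an equivalence of the full blocks for every central character which is not that of a finite-dimensional module. For the principal subalgebra of $\rsl(N)$, $N\geq5$, we show that the optimal truncation bound is $N$; the known bound was $2N-3$.

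\smallskip
\noindent Mathematics Subject Classification 2020: Primary 17B10, 17B55
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex semisimple Lie algebra and let $\fk\subseteq\fg$ be a subalgebra isomorphic to $\rsl(2)$. A $\fg$-module is an \emph{admissible $(\fg,\fk)$-module} if its restriction to $\fk$ is a direct sum of finite-dimensional simple modules, each occurring finitely many times. These modules are a basic test case for the theory of generalized Harish-Chandra modules, which is surveyed in \cite{PZ3}.

Most of what is known about them assumes that the minimal $\fk$-type is large. Penkov and Zuckerman classified the simple modules with generic minimal $\fk$-type in \cite{PZ1}, for any reductive $\fk$. For $\fk\simeq\rsl(2)$ they weakened genericity in \cite{PZ2} to the condition that the minimal $\fk$-type be at least $\Lambda$, half the sum of the two largest weights of $\fg/\fk$. Penkov, Serganova and Zuckerman \cite{PSZ} then proved that, for $n\geq\Lambda$, the Zuckerman functor $\Gamma^1$ is an equivalence between a category of lowest weight modules truncated at $n+2$ and the category of admissible modules truncated at $n$. Their theorem is the closest earlier result. Without a bound on the minimal $\fk$-type, one knows that simple admissible modules are holonomic \cite{Pe}, and those with bounded multiplicities have been described for $\fg$ of rank $2$ \cite{PS}. The classification of all simple admissible modules is recorded as open in \cite{PSZ}, and to our knowledge it has remained so.

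In this paper we drop the condition on the minimal $\fk$-type. For every pair $(\fg,\fk)$, we prove that $\Gamma^1$ is an equivalence between the untruncated categories modulo modules of Gelfand--Kirillov dimension at most $3$. Such modules are finite dimensional unless $\fg$ has a simple ideal of one of six types of rank at most $3$. Outside these types we obtain a complete list of the simple admissible $(\fg,\fk)$-modules, together with their $\fk$-characters. We also return to the truncated categories. Outside the same six types, $\Gamma^1$ is fully faithful as soon as $n\geq1$. If moreover $\fg$ is classical and $n\geq8$, the finite-dimensional modules are the only obstruction to essential surjectivity.

The inverse functor is built from local cohomology with respect to the nilradical of a parabolic subalgebra. It takes over the role of the left adjoint $\rB_1$ of \cite{PSZ}. It is closely related to the $\fn$-cohomology which \cite{PZ1} and \cite{PZ2}, following Vogan, use to reconstruct a module. In those papers the cohomology is shown to be nonzero by examining the minimal $\fk$-type. We examine instead the growth of the multiplicities of large $\fk$-types. After passing to an associated graded module, the terms which could cause cancellation are controlled by local cohomology in degrees at most $2$ over a polynomial ring, and they grow too slowly. Two further ingredients are borrowed. Lemma~\ref{lem:cov} is a form of Petukhov's observation \cite{Pe} that the associated variety of an admissible module lies in the null cone. The localization in Section~\ref{sec:trunc} is a version of Enright's completion \cite{E}, used for the same categories in \cite{PSZ}.

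The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:local} contains the growth estimate, from which the equivalence is deduced in Section~\ref{sec:proof}. Sections~\ref{sec:simple} and~\ref{sec:trunc} treat the simple modules and the truncated categories. In Section~\ref{sec:disc} we discuss sharpness and the cases which remain open.

\section{Notations and Conventions}

We work over $\CC$. Fix a standard basis $\{e,h,f\}$ of $\fk$, put $\ft=\CC h$, and let $\fk^\perp$ be the orthogonal complement of $\fk$ for the Killing form. A \emph{$(\fg,\ft)$-module} is a $\fg$-module $W$ on which $h$ is diagonalizable with integer eigenvalues. We call these eigenvalues \emph{weights} and write $W_j$ for the eigenspaces. A graded space is \emph{lower-finite} if its weights are bounded below and its weight spaces are finite dimensional. For such a space we put
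$$c_j(W)=\dim W_j-\dim W_{j-2}.$$
Unless indicated otherwise, $\Hom$, $\Ext$ and derived functors are taken in the category of $(\fg,\ft)$-modules. The symbol $O(\cdot)$ refers to $w\to+\infty$.

The simple $\fk$-module of highest weight $\mu\in\ZZ_{\geq0}$ is $V(\mu)$. Its multiplicity in $X$ is $m_\mu(X)$, and $m_\mu(X)=0$ for $\mu<0$. We set $\bn=\bigoplus_{j<0}\fg_j$ and $\bp=\fg_0\oplus\bn$.

We fix a Chevalley involution $\vartheta$ with $\vartheta(h)=-h$ and $\vartheta(e)=-f$, and a Cartan subalgebra $\fh\ni h$ on which $\vartheta=-1$. (Take a suitable Cartan involution of a split real form containing $e,h,f$.) Simple roots $\alpha$ are chosen with $\alpha(h)\geq0$, so that $\alpha(h)\in\{0,1,2\}$; see \cite{CM}. The fundamental weights are $\omega_\alpha$, and $L(\xi)$ is the simple $\fg$-module with \emph{lowest} $\fh$-weight $\xi$.

\section{Statement of Main Results}\label{sec:main}

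We use the categories of \cite{PSZ}. The category $\cC_{\bp,\ft}$ consists of the locally $\bp$-finite $(\fg,\ft)$-modules of finite length. Its objects are lower-finite. Its simple objects are the $L(\xi)$ such that $\xi(h)\in\ZZ$ and $\xi(\beta^\vee)\in\ZZ_{\leq0}$ for all simple roots $\beta$ with $\beta(h)=0$. The category $\cC_\fk$ consists of the admissible $(\fg,\fk)$-modules of finite length. For $n\geq0$, the full subcategory $\cC_{\bp,\ft,n+2}$ is defined by $M_j=0$ for $j<n+2$, and $\cC_{\fk,n}$ is defined by $m_\mu(X)=0$ for $\mu<n$. A superscript $\theta$ selects the modules with generalized central character $\theta$.

Let $\Gamma W$ be the submodule of $\fk$-finite vectors of a $(\fg,\ft)$-module $W$. Let $\Gamma_{\bn}W$ be the submodule of vectors killed by $U(\bn)_j$ for all $j\ll0$. The right derived functors are denoted by $\Gamma^i$ and $\Gamma_{\bn}^i$. With $(\cdot)^\vee$ the contragredient duality recalled in Section~\ref{sec:prelim}, we put
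$$\rB X:=\big(\Gamma^1_{\bn}(X^\vee)\big)^\vee\qquad(X\in\cC_\fk).$$
Proposition~\ref{prop:key} shows that $\rB X$ is a well-defined object of $\cC_{\bp,\ft}$.

Call a module \emph{small} if its Gelfand--Kirillov dimension is at most $3$. Let $\overline{\cC}_{\bp,\ft}$ and $\overline{\cC}_\fk$ be the Serre quotients of $\cC_{\bp,\ft}$ and $\cC_\fk$ by the small modules.

\begin{theo}\label{th:main}
For every pair $(\fg,\fk)$, the functors $\Gamma^1$ and $\rB$ induce mutually inverse equivalences
$$\Gamma^1:\overline{\cC}_{\bp,\ft}\to\overline{\cC}_\fk,\qquad \rB:\overline{\cC}_\fk\to\overline{\cC}_{\bp,\ft}.$$
In particular, for every $d\geq4$ the simple admissible $(\fg,\fk)$-modules of Gelfand--Kirillov dimension $d$ are in bijection with the simple objects of $\cC_{\bp,\ft}$ of Gelfand--Kirillov dimension $d$.
\end{theo}

Call $\fg$ \emph{large} if it has no simple ideal of type $A_1$, $A_2$, $A_3$, $B_2=C_2$, $C_3$ or $G_2$. Let $F=L(-\lambda)$ be finite dimensional and let $\alpha$ be a simple root with $\alpha(h)>0$. Then
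$$L_{F,\alpha}:=L\big(-\lambda+(\lambda(\alpha^\vee)+1)\alpha\big)$$
is an infinite-dimensional simple object of $\cC_{\bp,\ft}$. We call these objects \emph{exceptional}.

\begin{theo}\label{th:simple}
Let $\fg$ be large.
\begin{enumerate}[a)]
\item For each infinite-dimensional simple $L\in\cC_{\bp,\ft}$ there is an infinite-dimensional simple $X(L)\in\cC_\fk$ such that
$$\Gamma^1L\simeq\begin{cases}X(L)\oplus F&\text{if }L\simeq L_{F,\alpha},\\ X(L)&\text{if $L$ is not exceptional.}\end{cases}$$
Moreover, $m_\mu(\Gamma^1L)=c_{\mu+2}(L)-c_{-\mu}(L)$ for $\mu\geq0$.
\item Every infinite-dimensional simple admissible $(\fg,\fk)$-module is isomorphic to $X(L)$ for exactly one $L$, up to isomorphism.
\item $\Gamma^1:\cC^\theta_{\bp,\ft}\to\cC^\theta_\fk$ is an equivalence if and only if $\theta$ is not the central character of a simple finite-dimensional module.
\end{enumerate}
\end{theo}

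Let $b(\fg,\fk)$ be the least $b$ such that every nonzero finite-dimensional $\fg$-module has a $\fk$-type of dimension at most $b$. Willenbring and Zuckerman \cite{WZ} introduced this invariant, up to a shift by $1$, and proved that it is finite when $\fg$ has no ideal of type $A_1$. By definition, $\cC_{\fk,n}$ contains no nonzero finite-dimensional module exactly when $n\geq b(\fg,\fk)$.

\begin{theo}\label{th:trunc}
Let $\fg$ be large, and consider $\Gamma^1:\cC_{\bp,\ft,n+2}\to\cC_{\fk,n}$.
\begin{enumerate}[a)]
\item For every $n\geq1$, this functor is an equivalence onto a Serre subcategory. For $n=0$ the same holds if and only if no simple root satisfies $\alpha(h)=2$.
\item Let $\fg=\rsl(V)$ and $n\geq5$, or let $\fg=\mathrm{so}(V)$ or $\mathrm{sp}(V)$ and $n\geq8$. Then the essential image consists of all objects of $\cC_{\fk,n}$ with no finite-dimensional composition factor. Hence the functor is an equivalence if and only if $n\geq b(\fg,\fk)$.
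\item If $\fk$ is principal in $\fg=\rsl(N)$, $N\geq5$, the functor is an equivalence if and only if $n\geq N$.
\end{enumerate}
\end{theo}

In the situation of c), the bound of \cite{PSZ} is $\Lambda=2N-3$.

\section{Preparatory Results}\label{sec:prelim}

We need one duality which covers both categories and the extensions between their objects. Let $\mathcal D$ be the category of $(\fg,\ft)$-modules $W$ with two properties: $f$ acts locally nilpotently, and each generalized eigenspace $W^{(\mu)}$ of the Casimir element of $\fk$ has finite length over $\fk$. Here $\mu\geq-1$ labels the eigenvalue $\mu(\mu+2)$. The category $\mathcal D$ contains $\cC_{\bp,\ft}$ and $\cC_\fk$ and is closed under extensions. The action of $\fg$ changes $\mu$ by a bounded amount, so $\bigoplus_{\mu,j}(W_j^{(\mu)})^*$ is a $\fg$-submodule of $W^*$. Let $W^\vee$ be its twist by $\vartheta$.

Then $(\cdot)^\vee$ is an exact contravariant involution of $\mathcal D$. It preserves $\cC_{\bp,\ft}$ and the dimensions of weight spaces, and it fixes the simple objects of $\cC_{\bp,\ft}$. It also preserves $\cC_\fk$ and the multiplicities $m_\mu$.

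The following facts are known. For a) see \cite{Z} and \cite[Section 1.4]{PZ3}, for b) see \cite[Section 2]{PZ2}, and for c) see \cite{EW} and \cite[Section 4]{PSZ}.

\begin{prop}\label{prop:known}
Let $W$ be a $(\fg,\ft)$-module and let $M\in\cC_{\bp,\ft}$.
\begin{enumerate}[a)]
\item $\Hom_\fk(V(\mu),\Gamma^iW)\simeq H^i(\fk,\ft;V(\mu)^*\otimes W)$. The functors $\Gamma^i$ preserve generalized central characters and commute with restriction to reductive subalgebras containing $\fk$.
\item $\Gamma^iM\in\cC_\fk$.
\item $(\Gamma^iM)^\vee\simeq\Gamma^{2-i}(M^\vee)$.
\end{enumerate}
\end{prop}

For a $(\fk,\ft)$-module $Z$, the cohomology $H^\bullet(\fk,\ft;Z)$ is computed by a complex
\begin{equation}\label{eq:complex}
Z_0\to Z_2\oplus Z_{-2}\to Z_0
\end{equation}
whose differentials are given by $e$ and $f$. Taking Euler characteristics, we get for lower-finite $W$ and $\mu\geq0$
\begin{equation}\label{eq:euler}
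m_\mu(\Gamma^1W)-m_\mu(\Gamma^0W)-m_\mu(\Gamma^2W)=c_{\mu+2}(W)-c_{-\mu}(W).
\end{equation}
A lower-finite module on which $\fk$ acts locally finitely is finite dimensional. Thus, for $M\in\cC_{\bp,\ft}$, the module $\Gamma^0M$ is the largest finite-dimensional submodule of $M$. By duality, $\Gamma^2M$ is its largest finite-dimensional quotient.

\begin{lemma}\label{lem:gap}
If $\fg$ is large, every finitely generated small $\fg$-module is finite dimensional. Over a simple Lie algebra of rank at least $2$, every finitely generated module with $\GK\leq1$ is finite dimensional.
\end{lemma}

\begin{proof}
By Gabber's inequality \cite[Chapter 9]{KL}, the associated variety of the annihilator of a finitely generated module $W$ has dimension at most $2\GK W$. This variety is a union of coadjoint orbits. In a simple Lie algebra with dual Coxeter number $h^\vee$, the least dimension of a nonzero orbit is $2h^\vee-2$. It is at least $4$ in rank at least $2$, and at least $8$ outside the six excluded types. So in both cases the variety is $\{0\}$.
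\end{proof}

Let $X\in\cC_\fk$. Choose a finite-dimensional $\fk$-stable generating subspace $X_{(0)}$, filter $X$ by $X_{(i)}=U_i(\fg)X_{(0)}$, and put $Y=\gr X$. Each $X_{(i)}$ is $\fk$-stable. Hence $Y$ is a finitely generated graded module over $S:=S(\fk^\perp)$ with a compatible action of $\fk$ of degree $0$, and $Y\simeq X$ over $\fk$. We write $Y^f$ and $S^f$ for the kernels of $f$.

\begin{lemma}\label{lem:cov}
There are $g_1,\dots,g_r\in S^f$, homogeneous of positive degree and of negative weight, such that $Y^f$ is finitely generated over the polynomial ring $P$ in $g_1,\dots,g_r$.
\end{lemma}

\begin{proof}
The algebra $\CC[x_1,x_2]$ contains each $V(\mu)$ once. Hence $S^f\simeq(S\otimes\CC[x_1,x_2])^\fk$ and $Y^f\simeq(Y\otimes\CC[x_1,x_2])^\fk$. By Hilbert's finiteness theorem, $S^f$ is a finitely generated algebra and $Y^f$ is a finitely generated module over it. Choose generators of $S^f$ of positive degree which are homogeneous for degree and weight. A generator of weight $0$ is $\fk$-invariant. It raises the degree and preserves the finite-dimensional isotypic components of $Y$, so it acts nilpotently on the finitely generated module $Y$. The remaining generators are the required $g_i$.
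\end{proof}

For $X\in\cC_\fk$ put
$$s_w(X)=\sum_{i\geq0}m_{w-2-2i}(X).$$
This function is additive on exact sequences.

\begin{lemma}\label{lem:growth}
Let $M\in\cC_{\bp,\ft}$, $X\in\cC_\fk$ and $d\geq1$.
\begin{enumerate}[a)]
\item $\GK M\leq d$ if and only if $\dim M_w=O(w^{d-1})$.
\item $\GK X\leq d$ if and only if $s_w(X)=O(w^{d-1})$.
\item $s_w(\Gamma^1M)=\dim M_w+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Filter $M$ starting from a finite-dimensional $\bp$-stable generating subspace. Then $\gr M$ is a finitely generated module of Krull dimension $\GK M$ over $S(\fg/\bp)$, whose generators have positive weights. Now apply the Hilbert--Serre theorem.

b) We may assume that $X$ is infinite dimensional. Let $\delta\geq1$ be the Krull dimension of $Y^f$ over $P$. Then
$$s_{w+1}(X)+s_{w+2}(X)=\sum_{\mu\leq w}m_\mu(X)$$
is asymptotic to a positive multiple of $w^\delta$. By Lemma~\ref{lem:cov} there is a constant $C$ such that a nonzero element of $Y^f$ of degree $i$ and weight $-\mu$ satisfies $i\leq C(\mu+1)$ and $\mu\leq C(i+1)$. So $\dim X_{(i)}$ has the same order of growth as $\sum_{\mu\leq i}(\mu+1)m_\mu(X)$, namely $i^{\delta+1}$. Thus $\GK X=\delta+1$.

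c) By \eqref{eq:euler}, $m_\mu(\Gamma^1M)=c_{\mu+2}(M)$ for $\mu\gg0$, and the sum telescopes.
\end{proof}

\section{Local cohomology of admissible modules}\label{sec:local}

This section is devoted to the following estimate.

\begin{prop}\label{prop:key}
Let $X\in\cC_\fk$. Then $\Gamma^i_{\bn}X\in\cC_{\bp,\ft}$ for all $i$. The module $\Gamma^0_{\bn}X$ is the largest finite-dimensional submodule of $X$, and
$$\dim(\Gamma^1_{\bn}X)_w=s_w(X)+O(w^2),\qquad \dim(\Gamma^2_{\bn}X)_w=O(w^2).$$
\end{prop}

We first prove its commutative counterpart. Keep the notation of Lemma~\ref{lem:cov}. For a $P$-module $Z$, let
$$\cK(Z):\quad Z\to\bigoplus_iZ_{g_i}\to\bigoplus_{i<j}Z_{g_ig_j}\to\cdots$$
be the \v{C}ech complex of localizations, with $Z$ in degree $0$. Put $H^i=H^i(\cK(Y))$ and $E^i=H^i(\cK(Y^f))$. These spaces are graded by weight. Since $f$ kills the $g_i$, it acts locally nilpotently on $\cK(Y)$ and on $H^i$.

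\begin{lemma}\label{lem:comm}
Every $H^i$ is lower-finite, and
$$\dim H^0_w=O(1),\qquad \dim H^1_w=s_w(X)+O(w^2),\qquad \dim H^2_w=O(w^2).$$
\end{lemma}

\begin{proof}
The space $E^i$ is the $i$-th local cohomology of $Y^f$ at the origin of $\operatorname{Spec}P$. By graded local duality \cite[Section 3.6]{BH}, it is, up to a shift, the graded dual of $\Ext_P^{r-i}(Y^f,P)$. The latter is a finitely generated $P$-module of Krull dimension at most $i$. Since the $g_j$ have negative weights, $E^i$ is lower-finite and
\begin{equation}\label{eq:E}
\sum_{j\leq w}\dim E^i_j=O(w^i).
\end{equation}

Let $g$ be a nonempty product of the $g_j$. It is a lowest weight vector of negative weight in $S$, so $g=f\cdot g'$ for some $g'\in S$. On $Y_g$, multiplication by $\tau=g'/g$ satisfies $[f,\tau]=1$. Hence $f$ is surjective on $Y_g$: a preimage of $v$ is the finite sum
$$\sum_{i\geq0}\frac{(-1)^i}{(i+1)!}\,\tau^{i+1}f^iv.$$
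The kernel of $f$ on $Y_g$ is $(Y^f)_g$. Put $\cI=\cK(Y)/\cK(Y^f)$. We have shown that $f$ induces an injection $\cI\to\cK(Y)$ of weight $-2$ whose cokernel is $Y/fY$, placed in degree $0$. This gives exact sequences
\begin{gather}
E^i\to H^i\to H^i(\cI)\to E^{i+1},\label{eq:les1}\\
0\to H^0(\cI)\to H^0\to Y/fY\to H^1(\cI)\to H^1\to0,\label{eq:les2}
\end{gather}
and isomorphisms $H^i(\cI)\simeq H^i$ for $i\geq2$. The composition $H^i\to H^i(\cI)\to H^i$ is $f$. Note also that $\dim(Y/fY)_j=m_j(X)$.

It follows that the kernel of $f$ on $H^i_w$ has dimension at most $\dim E^i_w$ if $i\neq1$, and at most $\dim E^1_w+m_{w-2}(X)$ if $i=1$. As $f$ is locally nilpotent,
$$\dim H^i_w\leq\sum_{j\geq0}\dim\ker\big(f|_{H^i_{w-2j}}\big).$$
So every $H^i$ is lower-finite, and \eqref{eq:E} gives the estimates for $H^0$ and $H^2$. Finally, \eqref{eq:les1} and \eqref{eq:les2} imply
$$\big|\dim H^1_w-\dim H^1_{w-2}-m_{w-2}(X)\big|\leq\dim E^1_w+\dim E^2_w+\dim H^0_{w-2}.$$
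Summing over $w,w-2,w-4,\dots$ and using \eqref{eq:E} gives the estimate for $H^1$.
\end{proof}

To pass from $Y$ to $X$, we express both kinds of local cohomology as Lie algebra cohomology. Write $\bn=\CC f\oplus\fq$, where $\fq=\bn\cap\fk^\perp$. Filter $\bn$ by placing $f$ in degree $0$ and $\fq$ in degree $1$. The associated graded Lie algebra is $\fa=\CC f\ltimes\fq$, with $\fq$ abelian. The filtered $\bn$-module $X$ has associated graded $\fa$-module $Y$.

For $m\geq0$, let $\Phi_m$ be the $\bn$-module dual to $U(\bn)/\bigoplus_{j<-m}U(\bn)_j$, and put $\Phi=\bigcup_m\Phi_m$. Thus $\Phi_0=\CC$, and all weights of $\Phi/\Phi_m$ exceed $m$. Define $\fa$-modules $\Psi_m$ and $\Psi$ in the same way from $U(\fa)$. By the Poincar\'e--Birkhoff--Witt theorem, $\Phi_m$ has a finite filtration with $\gr\Phi_m=\Psi_m$.

\begin{lemma}\label{lem:compare}
There are isomorphisms of graded spaces
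$$\Gamma^i_{\bn}X\simeq H^i(\bn,\Phi\otimes X),\qquad H^i\simeq H^i(\fa,\Psi\otimes Y).$$
Moreover, $H^\bullet(\fa,Y)$ is lower-finite.
\end{lemma}

\begin{proof}
For any $(\fg,\ft)$-module $W$,
$$H^i(\bn,\Phi\otimes W)=\varinjlim_m\Ext^i_{U(\bn)}(\Phi_m^*,W).$$
For $i=0$ this is $\Gamma_{\bn}W$. An injective $(\fg,\ft)$-module is injective as a graded $\bn$-module, because induction from $\ft\oplus\bn$ to $\fg$ is exact. So the higher terms vanish on injectives, and the first isomorphism follows.

A nonempty product $g$ of the $g_j$ has negative weight, so it lies in the ideal $\fq S$. It therefore acts on the Koszul cohomology $H^\bullet(\fq,Y_g)$ both as zero and invertibly. Hence $H^\bullet(\fq,Y_g)=0$, and $H^\bullet(\fa,Y_g)=0$ by the Hochschild--Serre spectral sequence. Since $\Psi$ is a union of finite-dimensional modules with trivial composition factors, $H^\bullet(\fa,\Psi\otimes Y_g)=0$ as well. So for $Z=\CC$ and for $Z=\Psi$, the complex $\cK(Y)$ yields a spectral sequence
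$$H^p(\fa,Z\otimes H^q)\Rightarrow H^{p+q}(\fa,Z\otimes Y).$$
For $Z=\CC$, Lemma~\ref{lem:comm} shows that $H^\bullet(\fa,Y)$ is lower-finite. Now take $Z=\Psi$. Being lower-finite, $H^q$ is a union of finite-dimensional $\fa$-modules with trivial composition factors. Also $H^p(\fa,\Psi)=0$ for $p>0$. Hence $H^p(\fa,\Psi\otimes H^q)$ vanishes for $p>0$ and equals $H^q$ for $p=0$. This gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The complex $\bigwedge^\bullet\bn^*\otimes\Phi_m\otimes X$ has an exhaustive filtration which is bounded below and compatible with weights. Its associated graded complex is $\bigwedge^\bullet\fa^*\otimes\Psi_m\otimes Y$. We obtain, in each weight $w$, a convergent spectral sequence
\begin{equation}\label{eq:ss}
H^\bullet(\fa,\Psi_m\otimes Y)_w\Rightarrow H^\bullet(\bn,\Phi_m\otimes X)_w.
\end{equation}
Taking $m=0$ and using Lemma~\ref{lem:compare}, we find $w_0$ such that all weights of $H^\bullet(\fa,Y)$ and of $H^\bullet(\bn,X)$ are at least $w_0$.

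The modules $\Phi/\Phi_m$ and $\Psi/\Psi_m$ are unions of iterated extensions of trivial modules of weights greater than $m$. Therefore, for $m\geq w-w_0$, neither side of \eqref{eq:ss} changes when $\Phi_m$ and $\Psi_m$ are replaced by $\Phi$ and $\Psi$. By Lemma~\ref{lem:compare}, \eqref{eq:ss} is then a spectral sequence from the finite-dimensional space $H^\bullet_w$ to $(\Gamma^\bullet_{\bn}X)_w$. Consequently
\begin{align*}
\dim(\Gamma^i_{\bn}X)_w&\leq\dim H^i_w,\\
\dim(\Gamma^1_{\bn}X)_w&\geq\dim H^1_w-\dim H^0_w-\dim H^2_w.
\end{align*}
By Lemma~\ref{lem:comm}, the modules $\Gamma^i_{\bn}X$ are lower-finite and satisfy the two estimates.

A lower-finite module is locally $\bp$-finite. An ideal of finite codimension in the center of $U(\fg)$ kills $X$, and so it kills $\Gamma^i_{\bn}X$. Every nonzero subquotient of $\Gamma^i_{\bn}X$ thus contains a lowest weight vector whose $\fh$-weight lies in a fixed finite set. Hence $\Gamma^i_{\bn}X$ has finite length. Finally, $\Gamma^0_{\bn}X$ is lower-finite and locally $\fk$-finite, so it is finite dimensional. It clearly contains every finite-dimensional submodule of $X$.
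\end{proof}

\section{Adjointness and proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{prop}\label{prop:adj}
Let $X\in\cC_\fk$ and $M\in\cC_{\bp,\ft}$.
\begin{enumerate}[a)]
\item If $M$ has no nonzero finite-dimensional submodule, then $\Ext^1(X,M)\simeq\Hom(X,\Gamma^1M)$.
\item If $X$ has no nonzero finite-dimensional quotient, then $\Ext^1(X,M)\simeq\Hom(\rB X,M)$.
\end{enumerate}
Both isomorphisms are natural in $X$ and $M$.
\end{prop}

\begin{proof}
a) Let $I$ be an injective hull of $M$. Since $\Gamma M=0$, we have $\Gamma I=0$. Thus $\Hom(X,I)=0$ and $\Gamma^1M=\Gamma(I/M)$, so that
$$\Ext^1(X,M)\simeq\Hom(X,I/M)=\Hom(X,\Gamma^1M).$$

b) By Proposition~\ref{prop:key}, $\Gamma_{\bn}X^\vee=0$. The argument of a), with $\Gamma_{\bn}$ in place of $\Gamma$, gives $\Ext^1(M^\vee,X^\vee)\simeq\Hom(M^\vee,\Gamma^1_{\bn}X^\vee)$. Now apply the duality of $\mathcal D$, which is closed under extensions.
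\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:growth} and Proposition~\ref{prop:key},
\begin{equation}\label{eq:size}
s_w(\Gamma^1M)=\dim M_w+O(1),\qquad \dim(\rB X)_w=s_w(X)+O(w^2).
\end{equation}
So each functor takes small modules to small modules, and modules which are not small to modules which are not small. The modules $\Gamma^0M$, $\Gamma^2M$, $\Gamma^0_{\bn}X$ and $\Gamma^2_{\bn}X$ are always small. The long exact sequences now show that $\Gamma^1$ and $\rB$ induce exact functors between the quotient categories.

Let $X^\circ$ be the least submodule of finite codimension in $X$, and put $M_\circ=M/\Gamma M$. These constructions are functorial, and in the quotient categories they are canonically isomorphic to the identity. Proposition~\ref{prop:adj} gives
$$\Hom(\rB X^\circ,M_\circ)\simeq\Hom(X^\circ,\Gamma^1M_\circ).$$
The projection $\rB X^\circ\to(\rB X^\circ)_\circ$ and the inclusion $(\Gamma^1M_\circ)^\circ\to\Gamma^1M_\circ$ therefore correspond to natural maps
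$$\eta_X:X^\circ\to\Gamma^1\big((\rB X^\circ)_\circ\big),\qquad \varepsilon_M:\rB\big((\Gamma^1M_\circ)^\circ\big)\to M_\circ.$$
They define morphisms $\eta:\mathrm{id}\to\Gamma^1\rB$ and $\varepsilon:\rB\Gamma^1\to\mathrm{id}$ of functors on the quotient categories.

Let $X$ be simple and not small. Then $\rB X$ is infinite dimensional, so the above projection is nonzero. Hence $\eta_X$ is nonzero, and therefore injective. By \eqref{eq:size} its cokernel has $s_w=O(w^2)$, so the cokernel is small. Likewise, if $M$ is simple and not small, then $\varepsilon_M$ is nonzero, hence surjective, and its kernel is small by \eqref{eq:size}.

Thus $\eta$ and $\varepsilon$ are isomorphisms on the simple objects of the quotient categories. All objects have finite length and the functors are exact, so $\eta$ and $\varepsilon$ are isomorphisms by the five lemma. The statement on Gelfand--Kirillov dimension follows from \eqref{eq:size} and Lemma~\ref{lem:growth}.
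\end{proof}

\section{Simple modules and proof of Theorem~\ref{th:simple}}\label{sec:simple}

In this section and the next, $\fg$ is large. By Lemma~\ref{lem:gap}, the small modules are the finite-dimensional ones. For an infinite-dimensional simple $L\in\cC_{\bp,\ft}$, Theorem~\ref{th:main} shows that $\Gamma^1L$ has exactly one infinite-dimensional composition factor. We call it $X(L)$. It remains to locate the finite-dimensional factors.

\begin{lemma}\label{lem:ext}
Let $F=L(-\lambda)$ be finite dimensional and let $L\in\cC_{\bp,\ft}$ be simple and infinite dimensional.
\begin{enumerate}[a)]
\item $\Ext^1(F,L)$ has dimension $1$ if $L\simeq L_{F,\alpha}$ for some $\alpha$, and is zero otherwise.
\item If $0\to L_{F,\alpha}\to\tilde L\to F\to0$ does not split, then $\Ext^1(\tilde L,F)=0$.
\item The least weight of $h$ on $L_{F,\alpha}$ is at most $\alpha(h)$.
\end{enumerate}
\end{lemma}

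\begin{proof}
a) We may assume that $L$ and $F$ have the same central character. Then all $\fh$-weights of $L$ are greater than $-\lambda$. So in any extension of $F$ by $L$, the lowest vector of $F$ lifts uniquely to a lowest weight vector. Let $R$ be the maximal submodule of the Verma module with lowest weight $-\lambda$. It follows that $\Ext^1(F,L)\simeq\Hom(R,L)$, and that a nonsplit extension is a lowest weight module. The module $R$ is generated by lowest weight vectors of the pairwise incomparable weights $-\lambda+(\lambda(\alpha^\vee)+1)\alpha$, one for each simple root $\alpha$. Its top is therefore the direct sum of the corresponding simple modules. Those which lie in $\cC_{\bp,\ft}$ are the ones with $\alpha(h)>0$.

b) Let $0\to F\to W\to\tilde L\to0$ be an extension of $(\fg,\ft)$-modules. For a simple root $\beta\neq\alpha$, the root subalgebra $\rsl(2)_\beta$ acts locally finitely on $F$ and on $L_{F,\alpha}$, and hence on $W$. So $\beta^\vee$ acts semisimply on $W$. We have $h=\sum_\beta\omega_\beta(h)\beta^\vee$. Also $\omega_\alpha(h)>0$, since $h$ is dominant and $\alpha(h)>0$. Thus $h$ and the $\beta^\vee$ with $\beta\neq\alpha$ span $\fh$, and $\fh$ acts semisimply on $W$.

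Lift the lowest vector of $\tilde L$ to a vector of weight $-\lambda$ in $W$. It generates a lowest weight module $W'$ which maps onto $\tilde L$. The $(-\lambda)$-weight space of $W'$ is a line, so $W'$ does not contain the lowest vector of $F$. Hence $W'\cap F=0$ and the extension splits.

c) The root $\alpha$ has a neighbour in the Dynkin diagram, and $\omega_\beta(h)>0$ for each neighbour $\beta$. From $\alpha=2\omega_\alpha-\sum_{\beta\neq\alpha}|\alpha(\beta^\vee)|\,\omega_\beta$ we get $2\omega_\alpha(h)>\alpha(h)$. Since $\omega_\alpha(h)$ is an integer and $\alpha(h)\leq2$, this forces $\omega_\alpha(h)\geq\alpha(h)$. Therefore $\lambda(h)\geq\lambda(\alpha^\vee)\alpha(h)$, which is the claim.
\end{proof}

If $L$ is exceptional, $\tilde L$ will denote the module in Lemma~\ref{lem:ext}, b). Otherwise we put $\tilde L=L$. In both cases $\Gamma\tilde L=0$.

\begin{lemma}\label{lem:tilde}
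$\Gamma^1\tilde L\simeq X(L)$.
\end{lemma}

\begin{proof}
It suffices to show that $\Gamma^1\tilde L$ has no nonzero finite-dimensional submodule or quotient. By Proposition~\ref{prop:adj}, a), we have $\Hom(F,\Gamma^1L)\simeq\Ext^1(F,L)$ for every simple finite-dimensional $F$. If $L$ is not exceptional, this space is zero. Since $\Gamma^1L$ is self-dual by Proposition~\ref{prop:known}, c), we are done in this case.

Let $L=L_{F,\alpha}$. Then $F$ is the largest finite-dimensional submodule of $\Gamma^1L$. As $\Gamma\tilde L=0$ and $\Gamma^1F=0$, the long exact sequence reads
\begin{equation}\label{eq:F}
0\to F\to\Gamma^1L\to\Gamma^1\tilde L\to0.
\end{equation}
So $\Gamma^1\tilde L$ has no nonzero finite-dimensional submodule. By central characters, its only possible simple finite-dimensional quotient is $F$. By duality, $\Hom(\Gamma^1\tilde L,F)\simeq\Hom(F,\Gamma^1\tilde L^\vee)$.

The functor $\Gamma$ is right adjoint to the inclusion of $(\fg,\fk)$-modules, and $\Gamma\tilde L^\vee=F$. The Grothendieck spectral sequence gives an exact sequence
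$$\Ext^1(F,\tilde L^\vee)\to\Hom(F,\Gamma^1\tilde L^\vee)\to H^2(\fg,\fk;\End_\CC F).$$
The left term vanishes by Lemma~\ref{lem:ext}, b) and duality. The right term equals $H^2(\fg,\fk;\CC)$ by Wigner's lemma, and it vanishes too. Indeed, by Whitehead's lemma a relative $2$-cocycle has the form $d\xi$ with $\xi\in\fg^*$. Then $\xi([\fk,\fg])=0$, so $\xi(\fk)=0$ and $\xi$ is a relative cochain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
a) If $L$ is not exceptional, apply Lemma~\ref{lem:tilde}. If $L=L_{F,\alpha}$, then $\Gamma^1L$ has length $2$ by \eqref{eq:F}. Being self-dual, it has $F$ both as a submodule and as a quotient, so \eqref{eq:F} splits. The multiplicity formula is \eqref{eq:euler}.

b) This is the bijection on simple objects given by Theorem~\ref{th:main}.

c) Both quotient categories decompose according to central characters, and $\Gamma^1$ respects the decompositions. If no simple finite-dimensional module has central character $\theta$, then passing to the quotient changes neither $\cC^\theta_{\bp,\ft}$ nor $\cC^\theta_\fk$. Otherwise $\Gamma^1$ kills a nonzero object of $\cC^\theta_{\bp,\ft}$.
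\end{proof}

\section{The truncated categories and proof of Theorem~\ref{th:trunc}}\label{sec:trunc}

\begin{proof}[Proof of Theorem~\ref{th:trunc}, a)]
If $\alpha(h)=2$ for a simple root $\alpha$, then $L(\alpha)=L_{\CC,\alpha}$ lies in $\cC_{\bp,\ft,2}$. Its image under $\Gamma^1$ is decomposable, so the functor is not full for $n=0$.

In all other cases, Lemma~\ref{lem:ext}, c) shows that $\cC_{\bp,\ft,n+2}$ contains no exceptional module. It contains no nonzero finite-dimensional module either. So on this category $\Gamma^1$ is exact and sends each simple $L$ to $X(L)$, which lies in $\cC_{\fk,n}$ by \eqref{eq:euler}. Morphisms between modules with no finite-dimensional composition factor are unchanged in the quotient categories. Hence $\Gamma^1$ is fully faithful by Theorem~\ref{th:main}.

Suppose that all composition factors of $X\in\cC_\fk$ have the form $X(L)$ with $L\in\cC_{\bp,\ft,n+2}$. By Theorem~\ref{th:main}, $X\simeq\Gamma^1M$ in $\overline\cC_\fk$ for some $M$ whose infinite-dimensional composition factors lie in $\cC_{\bp,\ft,n+2}$. By Lemma~\ref{lem:ext}, a) and duality, these factors have no extensions with finite-dimensional modules in either order. Thus $M$ is the direct sum of a finite-dimensional module and some $M'\in\cC_{\bp,\ft,n+2}$. Then $X\simeq\Gamma^1M'$ in $\overline\cC_\fk$, and hence in $\cC_\fk$. So the essential image is the Serre subcategory generated by these $X(L)$.
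\end{proof}

Now let $\fg$ be classical, with natural module $V$. Put $k=2$ if $\fg=\rsl(V)$, and $k=3$ otherwise. The hypothesis of part b) is $n\geq3k-1$. By part a) and Theorem~\ref{th:simple}, b), it suffices to prove that
\begin{equation}\label{eq:goal}
X(L)\in\cC_{\fk,n}\quad\Longrightarrow\quad L\in\cC_{\bp,\ft,n+2}.
\end{equation}
Let $V(a)$ be the largest $\fk$-type of $V$. If $a\leq2k-2$, then $\Lambda\leq2a\leq4k-4\leq n$, and part b) is a case of \cite[Theorem 1]{PSZ}. So we assume that $a\geq2k-1$.

Write $V=V'\oplus V''$, where $V'$ is the $V(a)$-isotypic component and $V''$ is the sum of the other isotypic components. If $k=2$, let $\fg'=\rsl(V(a))$. If $k=3$, let $\fg'$ be the Lie algebra preserving the $\fk$-invariant bilinear form on $V(a)$. Letting $\fg'$ act diagonally on $V'$ and by zero on $V''$ embeds it in $\fg$. Each $x\in\fk$ is a sum $x'+x''$, where $x'\in\fg'$ agrees with $x$ on $V'$, and $x''$ centralizes $\fg'$. Denote the two images of $\fk$ by $\fk'$ and $\fk''$.

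Consider the powers of the operator $e'\in\End V$
$$y_1=(e')^k,\qquad y_2=(e')^{2k-1}.$$
They are nonzero elements of $\fg'$ of weights $2k$ and $4k-2$. They commute with each other and with $e$, and
\begin{equation}\label{eq:y}
[y_1,[f,y_1]]=2k^2y_2.
\end{equation}
From now on, products of $y_1$ and $y_2$ are taken in $U(\fg)$. Fix an infinite-dimensional simple $L\in\cC_{\bp,\ft}$.

\begin{lemma}\label{lem:FK}
Let $z\in\{y_1,y_2\}$. The subalgebra $\fl$ generated by $\fk$ and $z$ does not act locally finitely on $X(L)$.
\end{lemma}

\begin{proof}
Let $\fs\subseteq\fg'$ be the subalgebra generated by the $\fk$-submodule of $\fg$ which $z$ generates. The algebra $\fs+\fk'$ acts irreducibly and tracelessly on $V(a)$, so it is semisimple. As a $\fk'$-module it lies in $V(2)\oplus V(4)\oplus\dots\oplus V(2a)$. It has no trivial summand, so $\fk'$ projects nontrivially to each of its simple ideals. It contains $V(2)$ only once, so it is simple. Its nonzero ideal $\fs$ therefore contains $\fk'$, and does so properly. Thus $\fs$ is simple of rank at least $2$, and $\fl=\fs\oplus\fk''$ is semisimple.

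Suppose that $\fl$ acts locally finitely on $X(L)$, and hence on $\Gamma^1L$. The center of $U(\fl)$ preserves the finite-dimensional weight spaces of $L$. So $L=\bigoplus_\chi L^\chi$, where $\chi$ runs over the central characters of $\fl$. By Proposition~\ref{prop:known}, a), $\Gamma^1L^\chi$ is a direct summand of the $\fl$-module $\Gamma^1L$ with generalized central character $\chi$. It is therefore a sum of copies of one simple finite-dimensional $\fl$-module. Being admissible, it is finite dimensional.

By \eqref{eq:euler}, $c_j(L^\chi)=0$ for $j\gg0$, so the weight spaces of $L^\chi$ have bounded dimension. Hence every cyclic $\fs$-submodule of $L^\chi$ has $\GK\leq1$, and is finite dimensional by Lemma~\ref{lem:gap}. So $\fs$ acts locally finitely on $L$.

The elements of $\fg$ which act locally finitely on $L$ form a subalgebra, by the theorem of Fernando and Kac \cite{Fe}. This subalgebra contains $\bp$ and $\fk'$. It is therefore parabolic, with nilradical $\fu\subseteq\bn$. The space $V^\fu$ contains $V_{-a}$ and is stable under $e'$ and $\bp$. So it contains $(e')^aV_{-a}=V_a$, and then $U(\bp)V_a=V$. Hence $\fu=0$, and all of $\fg$ acts locally finitely on $L$. This is impossible, since $L$ is simple and infinite dimensional.
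\end{proof}

\begin{lemma}\label{lem:tf}
$Q:=\tilde L/e\tilde L$ is a torsion-free $\CC[y_1,y_2]$-module, and $\dim Q_j=c_j(\tilde L)$.
\end{lemma}

\begin{proof}
A weight vector of $\tilde L$ killed by $e$ is $\fk$-finite. Since $\Gamma\tilde L=0$, the element $e$ acts injectively on $\tilde L$. This gives the dimension formula.

Let $D\supset\tilde L$ be the Ore localization of $\tilde L$ at the powers of $e$, and put $T=D/\tilde L$. The element $e$ acts bijectively on $Z=V(\mu)^*\otimes D$. The complex \eqref{eq:complex} is an extension of the complexes $e:Z_0\to Z_2$ and $e:Z_{-2}\to Z_0$, so it is acyclic. Hence $\Gamma^\bullet D=0$, and $\Gamma T\simeq\Gamma^1\tilde L\simeq X(L)$. Multiplication by $e$ identifies $T^e=e^{-1}\tilde L/\tilde L$ with $Q$ as a $\CC[y_1,y_2]$-module.

We claim that every nonzero submodule $T'$ of $T$ contains $X(L)$. By \eqref{eq:euler}, $m_\mu(X(L))=c_{\mu+2}(\tilde L)=\dim T^e_\mu$ for $\mu\gg0$. So $X(L)^e$ has finite codimension in $T^e$. If $T'\cap X(L)=0$, then $(T')^e$ is finite dimensional. As $e$ is locally nilpotent on $T'$, the weights of $T'$ are then bounded above and have bounded multiplicities. The cyclic submodules of $T'$ thus have $\GK\leq1$, and are finite dimensional by Lemma~\ref{lem:gap}. Hence $T'\subseteq\Gamma T=X(L)$, so $T'=0$. This proves the claim.

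Suppose that $Q$ has torsion. Taking components of highest weight and factoring, we find a nonzero vector of $T$ killed by an irreducible weight-homogeneous $p\in\CC[y_1,y_2]$. Since $k$ and $2k-1$ are coprime, we may assume that $p$ is $y_1$, $y_2$, or $y_2^k-cy_1^{2k-1}$ with $c\neq0$. The operators $\ad y_1$ and $\ad y_2$ are locally nilpotent on $U(\fg)$, and $[y_1,y_2]=0$. So $\ad p$ is locally nilpotent as well. The vectors of $T$ killed by a power of $p$ therefore form a submodule. By the claim, it contains $X(L)$.

Put $z=y_2$ if $p=y_2$, and $z=y_1$ otherwise. Let $\fl$ be as in Lemma~\ref{lem:FK}. By \eqref{eq:y} we have $p\in U(\fl)$, and the principal symbol of $p$ is a nonzero multiple of a power of $z$. Let $X'$ be a cyclic $\fl$-submodule of $X(L)$. Both $z$ and $\fk$ vanish on its associated variety in $\fl^*$. By Gabber's theorem \cite{Ga}, the ideal of this variety is closed under the Poisson bracket. Hence all of $\fl$ vanishes on it, and $X'$ is finite dimensional. This contradicts Lemma~\ref{lem:FK}.
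\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trunc}, b) and c)]
We prove \eqref{eq:goal}. Let $X(L)\in\cC_{\fk,n}$, and put $d_u=\dim Q_{u+1}$. Since $y_1$ is injective on $Q$, we have $d_u\leq d_{u+2k}$ for all $u$. Formula \eqref{eq:euler} for $\tilde L$, together with Lemma~\ref{lem:tilde}, gives $c_{\mu+2}(\tilde L)\leq c_{-\mu}(\tilde L)$ for $0\leq\mu<n$. That is,
$$d_u\leq d_{-u}\qquad\text{for }0\leq u\leq n.$$
Fix a residue class modulo $2k$. Let $u_-$ and $u_+$ be its least and greatest elements in $[-n,n]$. As $n\geq2k-1$, we have $u_-\leq0\leq u_+$. Therefore
$$d_{u_+}\leq d_{-u_+}\leq d_{-u_-}\leq d_{u_-}.$$
So $y_1:Q_{u+1}\to Q_{u+1+2k}$ is bijective whenever $u$ and $u+2k$ lie in $[-n,n]$.

Let $Q'$ be the sum of the spaces $Q_{u+1}$ with $-n\leq u<-n+2k$. Then $\CC[y_1]Q'$ contains $Q_{u+1}$ for all $u\in[-n,n]$. The inequality $n\geq3k-1$ gives $(-n+2k-1)+(4k-2)\leq n$, so $\CC[y_1]Q'$ contains $y_2Q'$. It is thus a $\CC[y_1,y_2]$-submodule of $Q$ which is finitely generated over $\CC[y_1]$. Such a module is torsion, so it is zero by Lemma~\ref{lem:tf}. Hence $d_u=0$ on $[-n,n]$, and by monotonicity $d_u=0$ for all $u\leq n$. As $\tilde L$ is lower-finite, this means that $\tilde L_j=0$ for $j<n+2$. This proves \eqref{eq:goal} and part b).

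For c), we use the theorem of Lhou and Willenbring \cite[Theorem 1]{LW}. It states that, for $N\geq3$, every nonzero finite-dimensional $\rsl(N)$-module contains a simple module of dimension at most $N$ over the principal $\rsl(2)$-subalgebra. So for $n\geq N\geq5$ the functor is an equivalence by b). For $n<N$, the natural module lies in $\cC_{\fk,n}$. If it were isomorphic to $\Gamma^1M$ with $M\in\cC_{\bp,\ft,n+2}$, then $M$ would be small by \eqref{eq:size}. So $M$ would be finite dimensional with positive weights, and hence zero.
\end{proof}

\section{Discussion and examples}\label{sec:disc}

The number $3$ in Theorem~\ref{th:main} cannot be replaced by $2$. Let $\fg=\rsl(3)$ and $\fk=\mathrm{so}(3)$. Let $X$ be the Harish-Chandra module of a spherical principal series representation of $\mathrm{SL}(3,\mathbb R)$, with central character $\theta$. Its multiplicities $m_\mu(X)$ grow linearly in even $\mu$, so $\GK X=3$ by Lemma~\ref{lem:growth}. For a generic parameter, no lowest weight $\xi$ belonging to $\theta$ satisfies $\xi(h)\in\ZZ$. Then $\cC^\theta_{\bp,\ft}=0$, while $\cC^\theta_\fk$ contains a simple module of Gelfand--Kirillov dimension $3$. The same example shows that Theorem~\ref{th:simple}, b) needs a hypothesis on $\fg$.

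For large $\fg$, Theorem~\ref{th:simple} shows that $\cC^\theta_\fk$ and $\cC^\theta_{\bp,\ft}$ have the same number of simple objects for every $\theta$. This number is finite and is at most the order of the Weyl group. The $\fk$-characters of all simple admissible modules are computed from the characters of the $L(\xi)$, and so by Kazhdan--Lusztig theory. If $\fk$ is principal, then $\bp$ is a Borel subalgebra. In that case the simple admissible modules are parametrized by the set $\{\xi\in\fh^*\mid\xi(h)\in\ZZ\}$.

Two questions are left open. First, when $\fg$ is not large, we do not classify the simple admissible modules of Gelfand--Kirillov dimension $2$ or $3$. For them, the earlier results, including \cite{PSZ} and \cite{PS}, are not superseded. Second, Theorem~\ref{th:trunc} identifies the optimal truncation bound with $b(\fg,\fk)$ only when $\fg$ is large and classical and $b(\fg,\fk)\geq8$, or $b(\fg,\fk)\geq5$ in type $A$. For the other large classical pairs it shows that the optimal bound is at most $8$, or at most $5$ in type $A$. We do not determine the optimal bound in the exceptional types, and we do not compute $b(\fg,\fk)$ in general.

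\end{document}
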